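\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tS}{\widetilde S}

\title{Laurent Phenomenon Algebras for Non-orientable Surfaces}
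\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a compact non-orientable surface with marked points on its
boundary, let $n\ge3$, and let $\mathcal R_S$ be the coordinate ring of the
space of decorated twisted $\mathrm{SL}_n$-local systems on $S$ that are
generic along the boundary. We attach a Laurent phenomenon seed $\Sigma_T$
to every ideal triangulation $T$ of $S$. These seeds are mutation
equivalent, and
\[ \mathcal R_S=\mathcal U(\Sigma_T). \]
If there are at least two marked points, the cluster variables generate
$\mathcal R_S$. This extends the quasi-cluster algebras of Dupont and Palesi
to all ranks. In characteristic two, square roots of theta functions of the
orientation cover form a basis that is permuted by the mapping class group.
As an application, the highest-weight algebra of any number of $n\times n$
matrices under conjugation is an upper Laurent phenomenon algebra.
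\end{abstract}
\maketitle

\section{Introduction}

Fock and Goncharov \cite{FG} associate a cluster algebra with the decorated
$\SL_n$-local systems on an oriented marked surface. Its initial variables
are determinants
\[ \br{p^iq^jr^k},\qquad i+j+k=n, \]
formed from the flags at the vertices $p,q,r$ of a triangle. The orientation
directs the arrows of the quiver. On a non-orientable surface the
determinants can still be defined, but the quiver cannot.

For $n=2$, Dupont and Palesi \cite{DP} found the substitute, their
quasi-cluster algebra. Wilson \cite{W1,W2} related it to the Laurent
phenomenon (LP) algebras of Lam and Pylyavskyy \cite{LP}. These works describe
all clusters by arcs and one-sided curves. No such description is available
for $n\ge3$. This paper constructs the LP algebra for every $n\ge3$ and
identifies it with the coordinate ring of the moduli space.

\subsection{Main results}

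Throughout, $n\ge3$, and $S$ is a compact connected non-orientable surface
with nonempty boundary. It has finitely many marked points, all on the
boundary, and at least one on each boundary component. The marked points
divide the boundary into \emph{boundary intervals}.

Section~\ref{sec:conf} defines the moduli scheme $X_S$ over $\ZZ$. Put
$\cR_S=\CC[X_S]$. We call the determinants above \emph{brackets}. The
brackets of the boundary intervals are invertible, and we write $\KK$ for the
Laurent polynomial ring that they generate over $\CC$. For an LP seed
$\Sigma$, let $\cA(\Sigma)$ be the algebra generated by all cluster
variables, and let $\cU(\Sigma)$ be the intersection of the Laurent rings of
all clusters.

\begin{theoremA}
For every ideal triangulation $T$ of $S$, the non-boundary brackets of $T$
form the cluster of an LP seed $\Sigma_T$ over $\KK$. Any two of these seeds
are mutation equivalent. Every cluster in their mutation class, together with
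the boundary brackets, is a coordinate system on an open torus in
$\Spec\cR_S$, and
\[ \cR_S=\cU(\Sigma_T). \]
If $S$ has at least two marked points, then also $\cR_S=\cA(\Sigma_T)$.
\end{theoremA}

The exchange polynomials of $\Sigma_T$ are explicit binomials
(Proposition~\ref{prop:seed}). Those of other seeds need not be binomials;
see Example~\ref{ex:mobius}.

Let $\tS$ be the orientation cover of $S$, with deck transformation $\sigma$.
Then $X_S$ is the fixed subscheme of $\sigma$ in $X_{\tS}$. Let $\Theta$ be
the theta basis \cite{GHKK} of the cluster algebra of $\tS$.

\begin{theoremB}
The involution $\sigma$ permutes $\Theta$.
\begin{enumerate}
\item The restrictions of the elements of $\Theta$ span $\ZZ[X_S]$. They
include the brackets of all triangulations, and their Laurent expansions in
every seed $\Sigma_T$ have nonnegative integer coefficients.
\item For each $\vartheta\in\Theta^\sigma$ there is a unique
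$b_\vartheta\in\FF_2[X_S]$ with
\[ b_\vartheta^2=\vartheta|_{X_S}\pmod 2. \]
The $b_\vartheta$ form a basis of $\FF_2[X_S]$. This basis contains the
cluster monomials of every $\Sigma_T$ and is permuted by the mapping class
group of $S$.
\end{enumerate}
\end{theoremB}

Theta functions are indexed by the integral tropical points of the dual
cluster variety. Part (2) is therefore a form of Fock--Goncharov duality for
$S$ in characteristic two. We have not lifted this basis to characteristic
zero. Nor do we prove positivity for arbitrary pairs of LP clusters.

The last result concerns classical invariant theory. Let $U\subset\SL_n$ be
the upper unitriangular group, acting on tuples $(X_1,\dots,X_m)$ of
$n\times n$ matrices by conjugation. Set
\[ \cC_{n,m}=\CC[\Mat_n^m]^U,\qquad \Delta_j=\det X_j. \]
For $1\le i<n$, let $h_i$ be the minor of $X_1^2X_2^2\cdots X_m^2$ in the last
$i$ rows and the first $i$ columns.

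\begin{theoremC}
For all $n\ge3$ and $m\ge1$, the ring $\cC_{n,m}$ is an upper LP algebra over
the polynomial ring $\CC[\Delta_1,\dots,\Delta_m,h_1,\dots,h_{n-1}]$. Every
triangulation of the surface with $m$ crosscaps and one marked point gives a
seed.
\end{theoremC}

\subsection{Folding by an orientation-reversing involution}

A triangulation of $S$ lifts to $\tS$, and $\sigma$ reverses every arrow of
the lifted quiver. Restriction to $X_S$ identifies the cluster variables in
pairs. The two monomials of an exchange relation may then acquire a common
factor. After some mutations, a vertex may also become adjacent to its image
under $\sigma$, and the two can no longer be mutated together. So the
mutation class on $S$ cannot be read off from the one on $\tS$.

For Theorem~A we use the cover only for the initial torus and its neighbors.
Since $\cR_S$ is factorial, counting units shows that these tori cover the
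moduli space outside codimension two. The logarithmic volume form of the
initial torus therefore has no zeros or poles. We show that this property
determines the exchange polynomials and is preserved by LP mutation.

For Theorem~B we compute the invariants of $\sigma$ modulo traces, in
characteristic two, in two ways. The fixed theta functions form a basis of
this quotient. A local calculation identifies the same quotient with the ring
of squares on $X_S$.

\subsection{Relation to earlier work}

For oriented surfaces we rely on \cite{FG,GS,IOS}, and for theta functions on
\cite{GHKK}. The passage to an anti-symmetric quiver on the orientation cover
is due to Wilson \cite{W1} for $n=2$; he proves positivity in that case in
\cite{W3}. Our proof that the cluster variables generate $\cR_S$ adapts the
Wilson-line argument of Ishibashi, Oya and Shen \cite{IOS}.

Restricting a seed and its orbit mutations to the fixed locus of an
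involution is a technique used by Fan and Fei \cite{FF}. Their involution
preserves the arrows and produces an ordinary cluster algebra.

Section~\ref{sec:charts} follows the view of mutations as modifications of
tori that preserve a volume form. This view is developed for cluster algebras
in \cite{GHK} and is used for LP algebras in \cite{DD}. The use of
factoriality to recognize cluster structures goes back to \cite{GLS}. The
link between Tate cohomology and the Frobenius map is standard in Smith
theory; compare \cite{Tr}.

Cluster structures on other rings of matrix invariants appear in
\cite{FP,FeiK}, and Fei \cite{FeiLP} applies LP algebras to branching
problems. As far as we know, Theorems A, B and C are new. Part (1) of
Theorem~B is a direct consequence of positivity on the cover.

\subsection{Organization}

Section~\ref{sec:conf} constructs $X_S$ and states the results on oriented
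surfaces that we need. Section~\ref{sec:charts} relates torus charts to LP
seeds. Theorems A, B and C are proved in Sections~\ref{sec:surface},
\ref{sec:theta} and~\ref{sec:matrices}, respectively.

\section{Configurations of decorated flags}
\label{sec:conf}

\subsection{Brackets and signs}

Let $V$ be a free module of rank $n$ with a volume form $\omega$. A
\emph{decorated flag} is a tuple $A=(A^1,\dots,A^{n-1})$ that is locally of
the form $A^i=a_1\wedge\dots\wedge a_i$ for a basis $(a_i)$. Put $A^0=1$.

Two decorated flags $A,B$ are \emph{transverse} if all
$\omega(A^i\wedge B^{n-i})$, $0<i<n$, are invertible. In that case there is a
unique basis $(u_i)$ of volume one such that $A^i=u_1\wedge\dots\wedge u_i$
and $B^i$ is a multiple of $u_{n-i+1}\wedge\dots\wedge u_n$. We call it the
\emph{adapted basis}. Thus a transverse pair is determined, up to a unique
isomorphism, by the $n-1$ units $\omega(A^i\wedge B^{n-i})$.

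A \emph{configuration} on a linearly ordered set $C$ consists of $(V,\omega)$
and a decorated flag $A_p$ for each $p\in C$. Its brackets are
\[ \br{p_1^{i_1}\cdots p_k^{i_k}}
=\omega(A_{p_1}^{i_1}\wedge\dots\wedge A_{p_k}^{i_k}),\qquad
p_1<\dots<p_k,\quad \sum i_a=n,\quad i_a<n. \]
We may list the points of a bracket in any order; the wedge product is always
taken in increasing order. The following operations preserve all brackets.
\begin{enumerate}
\item Move an initial segment of $C$ to the end, and multiply $A_p^i$ by
$(-1)^{i(n-1)}$ for each $p$ in that segment.
\item Reverse the order, multiply each $A_p^i$ by $(-1)^{\binom i2}$, and
multiply $\omega$ by $(-1)^{\binom n2}$.
\end{enumerate}
A composite that restores the order acts by a power of the scalar
$(-1)^{n-1}\in\SL(V)$. Hence the bijections of $C$ that preserve or reverse
its cyclic order act on isomorphism classes of configurations. They permute
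the brackets without signs.

\subsection{The moduli scheme}

Let $P$ be $S$, $\tS$ or a polygon. The marked points of the universal cover
$\widehat P$ are cyclically ordered, up to reversal. The free group
$\pi_1(P)$ acts freely on them. Define $X_P$ to be the functor of
$\pi_1(P)$-invariant isomorphism classes of configurations on this set in
which the flags at the ends of each boundary interval are transverse.

For oriented $P$, this is the moduli space of decorated twisted local systems
of \cite{FG}, restricted to the locus that is generic along the boundary.
Since $\pi_1(\tS)$ has index two in $\pi_1(S)$, the definition gives
\begin{equation}\label{eq:fixed}
X_S=(X_{\tS})^\sigma
\end{equation}
as functors, over any base ring.

\begin{lemma}[gluing]\label{lem:glue}
Suppose that disjoint arcs cut $P$ into polygons $P_1,\dots,P_l$. The locus in
$X_P$ where the brackets of these arcs are invertible is isomorphic to the
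locus in $\prod X_{P_a}$ where the corresponding brackets on glued sides
agree.
\end{lemma}

\begin{proof}
Two configurations with equal invertible brackets on a common side glue
uniquely, by matching their adapted bases. The lifted polygons in
$\widehat P$ have a tree as dual graph, and $\pi_1(P)$ permutes them freely.
So one may prescribe a configuration on one lift of each polygon, subject
only to the matching conditions.
\end{proof}

For a triangle, use the adapted basis of one side to represent the third flag
by a triangular matrix. Up to signs and brackets of that side, the remaining
brackets are the minors in consecutive rows and initial columns. Taken in
increasing size, each is linear in one new entry, with a smaller such minor as
coefficient. So the locus where all brackets are invertible is a torus with
these coordinates. By Lemma~\ref{lem:glue}, the same holds over $\ZZ$ for the
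brackets of any triangulation of $P$.

\begin{proposition}\label{prop:model}
The functor $X_P$ is a smooth affine scheme over $\ZZ$ with geometrically
integral fibers. The ring $\CC[X_P]$ is factorial.
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ be free generators of $\pi_1(P)$, and let $k$ be
the number of marked points. Invariance under $\gamma_j$ means that there is a
linear map $g_j$ with
\[ g_jA_p^i=\pm A_{\gamma_jp}^i,\qquad \det g_j=\epsilon_j, \]
where the signs and $\epsilon_j=\pm1$ are prescribed by the operations above.
The map $g_j$ is unique because a transverse pair exists. The $g_j$ and the
flags at $k$ orbit representatives determine the configuration. They are
subject only to the transversality conditions, which define an open set
\[ Z\subset\prod_{j=1}^m\{g:\det g=\epsilon_j\}\times(\SL_n/U)^k. \]

The space $\SL_n/U$ is closed in the subset of $\prod_i\Lambda^iV$ where no
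component vanishes. Invertibility of the boundary brackets already forces this
nonvanishing, so $Z$ is affine. The adapted basis of one boundary interval
gives $Z\cong\SL_n\times X_P$. The fibers are nonempty because they contain
the tori found above. This proves the first assertion. Over $\CC$ the Picard
group of $Z$ is trivial, and it contains that of $X_P$. A smooth affine
variety with trivial Picard group has a factorial coordinate ring.
\end{proof}

\subsection{Oriented surfaces}

A bracket of a triangulation is \emph{mutable} if it does not belong to a
boundary interval. Write $[i,j,k]=\br{p^iq^jr^k}$ for a triangle $pqr$. For
$v=[i,j,k]$ with $i,j,k>0$, put
\begin{equation}\label{eq:face}
\begin{split}
G_v={}&[i+1,j-1,k]\,[i,j+1,k-1]\,[i-1,j,k+1]\\
&+[i-1,j+1,k]\,[i,j-1,k+1]\,[i+1,j,k-1].
\end{split}
\end{equation}
For $v=\br{p^iq^j}$ on an arc between the lifted triangles $pqr$ and $pqs$,
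put
\begin{equation}\label{eq:edge}
G_v=\br{p^iq^{j-1}r}\br{p^{i-1}q^js}+\br{p^{i-1}q^jr}\br{p^iq^{j-1}s}.
\end{equation}

\begin{theorem}[\cite{FG,IOS}]\label{thm:oriented}
Let $P$ be $\tS$ or a polygon.
\begin{enumerate}
\item The brackets of a triangulation form the extended cluster of a
skew-symmetric seed with exchange binomials $G_v$. Reversing the orientation
negates the exchange matrix. A flip is a composite of mutations.
\item With frozen variables inverted, the cluster algebra and the upper
cluster algebra both equal $\CC[X_P]$.
\item Let $e,e'$ be two sides of a triangle $P$, or opposite sides of a
quadrilateral $P$. Each nonzero entry of the matrix relating their adapted
bases is, up to sign, a Laurent monomial in some extended cluster.
\end{enumerate}
\end{theorem}

Part (1) is in \cite[Section~10]{FG}. Part (2) is the main theorem of
\cite{IOS}; it requires two marked points, which $\tS$ always has. Part (3) is
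the description of simple Wilson lines used in \cite{IOS}. It expresses the
fact that the matrix entries on the double Bruhat cells $G^{e,w_0}$ and
$G^{w_0,w_0}$ are cluster variables, up to frozen factors \cite{BFZ}.

By (2), inverting any cluster in $\CC[X_P]$ gives the Laurent ring of that
cluster.

\section{Torus charts and LP seeds}
\label{sec:charts}

\subsection{LP mutation}

We recall the definitions of \cite[Section~2]{LP}. An \emph{LP seed} over a
factorial ring $\KK$ consists of independent variables $z_1,\dots,z_N$ and
irreducible polynomials $F_1,\dots,F_N\in\KK[z]$. The polynomial $F_i$ does
not involve $z_i$ and is not divisible by any $z_j$.

For $j\ne i$, let $a_{ij}$ be the multiplicity of $F_j$ in
$F_i|_{z_j\leftarrow F_j/w}$, where $w$ is a new variable. The mutation
$\mu_i$ replaces $z_i$ by
\[ z_i'=\widehat F_i/z_i,\qquad
\widehat F_i=F_i\prod_{j\ne i}z_j^{-a_{ij}}. \]
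It keeps every $F_j$ that does not involve $z_i$. If $F_j$ involves $z_i$,
put $E=\widehat F_i|_{z_j=0}$. Then $F_j'$ is obtained from
$F_j|_{z_i\leftarrow E/z_i'}$ by removing all irreducible factors of $E$ and
multiplying by a Laurent monomial, so that the result is a polynomial
divisible by no variable. Seeds are considered up to reordering and units of
$\KK$.

\subsection{Charts}

In the rest of this section, $R$ is a smooth factorial domain of finite type
over $\CC$, and $\KK=\CC[f_1^{\pm1},\dots,f_s^{\pm1}]\subset R$ is a Laurent
polynomial ring.

A \emph{torus system} is a tuple $x=(x_1,\dots,x_N)$ in $R$, algebraically
independent over $\KK$, such that $R[x^{-1}]=\KK[x^{\pm1}]$. Its volume form is
\[ \Omega_x=\bigwedge_a d\log f_a\wedge\bigwedge_i d\log x_i. \]
A torus system $z$ is a \emph{chart} if the $z_i$ are pairwise nonassociate
primes and $\Omega_z$ has no zeros or poles on $\Spec R$. For a chart we write
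\[ D_i=\{z_i=0\},\qquad L_i=\KK[z_j^{\pm1}:j\ne i],\qquad
R_i=R[z_j^{-1}:j\ne i]. \]

\begin{lemma}\label{lem:boundary}
For a chart $z$, the ideal $L_i\cap z_iR_i$ is generated by an irreducible
element $F_i$, and
\[ R_i=L_i[z_i,F_i/z_i]. \]
\end{lemma}

\begin{proof}
Let $\mathfrak p=L_i\cap z_iR_i$ have height $c$. Choose regular parameters
$u_1,\dots,u_c\in\mathfrak p$ for $(L_i)_{\mathfrak p}$. Choose elements
$t_b\in L_i$ that give a transcendence basis of its residue field. Write
$u_a=z_iw_a$ with $w_a\in R_i$. At the generic point of $D_i$,
\[ \Omega_z=(\text{unit})\cdot z_i^{c-1}\,
dz_i\wedge\bigwedge_a dw_a\wedge\bigwedge_b dt_b. \]
If $c\ge2$, this form vanishes along $D_i$. If $c=0$, the $t_b$ form a
transcendence basis of $\CC(D_i)$, and the form has a pole. Hence $c=1$ and
$\mathfrak p=(F_i)$.

Take $u_1=F_i$ and $w=F_i/z_i$. As $\Omega_z$ does not vanish along $D_i$, the
functions $w$ and $t_b$ are algebraically independent on $D_i$. Put
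$R'=L_i[z_i,w]$. Then $R'/(z_i)=(L_i/(F_i))[w]$ injects into $R_i/(z_i)$.
Together with $R'[z_i^{-1}]=R_i[z_i^{-1}]$, this gives $R'=R_i$.
\end{proof}

Normalize $F_i$ to be a polynomial in the $z_j$ that is divisible by none of
them. In this way every chart is an LP seed.

\begin{proposition}\label{prop:LP}
Every LP mutation of the seed of a chart $z$ is again the seed of a chart.
Consequently $\cA(z)\subset R=\cU(z)$.
\end{proposition}

\begin{proof}
Put $w=F_j/z_j$. By Lemma~\ref{lem:boundary}, $R_j[w^{-1}]=L_j[w^{\pm1}]$, and
in this ring $D_j$ is the divisor of $F_j$. Therefore
$\ord_{D_j}F_j=1$ and $a_{ij}=\ord_{D_j}F_i$.

It follows that $z_i'$ has order zero along every $D_j$, including $D_i$. Its
divisor is the closure of the irreducible hypersurface $F_i=0$ in the torus of
$z$. So $z_i'$ is a prime of $R$, associate to no $z_j$. Inverting the new
cluster $z'$ gives $L_i[z_i'^{\pm1}]$. Moreover $\Omega_{z'}=-\Omega_z$, since
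$\widehat F_i$ does not involve $z_i$. Thus $z'$ is a chart.

We compare its exchange polynomials with those prescribed by LP mutation. The
polynomial $F_i$ vanishes on $\{z_i'=0\}$, so it is unchanged. For $j\ne i$,
the polynomial $F_j$ is also unchanged if it does not involve $z_i$.

Suppose that $F_j$ involves $z_i$. Then it cannot divide the nonzero
polynomial $F_i|_{z_j=0}$. Hence $a_{ij}=0$, the function
$E=\widehat F_i|_{z_j=0}$ is nonzero on $D_j$, and $z_iz_i'=E$ on $D_j$. So
$F_j|_{z_i\leftarrow E/z_i'}$ vanishes on $D_j$. Once $E$ is inverted, the
substitution is an isomorphism of Laurent rings. The polynomial $F_j'$ is
therefore irreducible. It vanishes on $D_j$, so it is the polynomial given by
Lemma~\ref{lem:boundary} for $z'$.

By induction all clusters are charts, whence
$\cA(z)\subset R\subset\cU(z)$. Every prime divisor of $\Spec R$ meets the
torus of $z$ or of some $\mu_iz$. Since $R$ is normal, $\cU(z)\subset R$.
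\end{proof}

\subsection{Neighboring torus systems}

Two torus systems $x,x'$ are \emph{neighbors at $v$} if they differ only in
their $v$th entries and
\[ x_vx_v'=G\in\KK[x_u^{\pm1}:u\ne v]. \]
They are \emph{proper} neighbors if $G$ is not a unit of this Laurent ring.
Neighbors that are not proper have the same torus. For proper neighbors, each
irreducible factor of $G$ defines a prime divisor meeting the torus of $x'$.
On this divisor $x_v$ vanishes and the other $x_u$ do not.

\begin{lemma}\label{lem:recognize}
A torus system that has a proper neighbor at every index is a chart. In this
case $R^\times=\KK^\times$.
\end{lemma}

\begin{proof}
For each $v$ choose a divisor $D_v$ as just described. A unit of $R$ is a
monomial in $x$ over $\KK^\times$ of order zero along every $D_v$. Hence
$R^\times=\KK^\times$, and $R[x^{-1}]^\times/R^\times$ is free abelian with
basis $x_1,\dots,x_N$.

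Since $R$ is factorial, the primes dividing $x_1\cdots x_N$ form another basis
of this group. So there are exactly $N$ of them, and their divisors are the
$D_v$. The matrix $(\ord_{D_v}x_u)$ is diagonal, nonnegative and unimodular,
and is therefore the identity. Finally, $\Omega_x$ agrees up to sign with the
volume form of each neighbor. So it has order zero along each $D_v$.
\end{proof}

\begin{lemma}\label{lem:neighbor}
Suppose that $x$ has the same torus as a chart $z$, and let $x'$ be a proper
neighbor of $x$ at $v$. Then $x'$ has the same torus as $\mu_iz$ for some $i$,
and $x_vx_v'$ equals $F_i$ up to a unit of $L_i$.
\end{lemma}

\begin{proof}
An irreducible factor of $G=x_vx_v'$ defines a divisor outside the torus of
$z$. This divisor is some $D_i$. For $u\ne v$, the function $x_u$ is a
monomial in $z$ of order zero along $D_i$. Both $x$ and $z$ are bases of the
lattice $\KK[z^{\pm1}]^\times/\KK^\times$. Hence
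$\KK[x_u^{\pm1}:u\ne v]=L_i$ and $x_v\in z_iL_i^\times$.

The Laurent ring of $x'$ is thus $L_i[(G/z_i)^{\pm1}]$. It contains $R_i$, and
so it contains $F_i/z_i$. This means that $G$ divides $F_i$ in $L_i$. As $F_i$
is irreducible and $G$ is not a unit, they are associate.
\end{proof}

\section{The LP algebra of a surface}
\label{sec:surface}

We apply Section~\ref{sec:charts} to $R=\cR_S$, which is smooth and factorial
by Proposition~\ref{prop:model}.

\subsection{The seed of a triangulation}

Let $x_T$ be the torus system of mutable brackets of $T$. Its entries, and the
boundary brackets, correspond to the $\pi_1(S)$-orbits of non-corner lattice
points in the lifted triangles. Two sides of one triangle of $T$ may be glued
to form a M\"obius band. We regard \eqref{eq:face} and \eqref{eq:edge} as
polynomials in $x_T$ over $\KK$.

\begin{lemma}\label{lem:binomial}
The polynomial $G_v$ does not involve $x_v$, and its two monomials are
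different.
\end{lemma}

\begin{proof}
A nontrivial deck transformation fixes no marked point and preserves no
triangle. In particular, an interior point of a triangle is equivalent to no
other point of that triangle and to no point on an edge.

Let $v=[i,j,k]$ be interior. The first assertion is then clear. At most two
sides of the triangle are glued to each other. Label the triangle so that the
side $pr$ is not one of them. The point $[i+1,j-1,k]$ is interior or lies on
$pr$. It is therefore equivalent to none of the other five points in
\eqref{eq:face}, and the monomials differ.

Let $v=\br{p^iq^j}$. Since $n\ge3$, we may assume $j\ge2$. Write
\eqref{eq:edge} as $\alpha\beta'+\beta\alpha'$, where
$\alpha=\br{p^iq^{j-1}r}$ and $\beta=\br{p^{i-1}q^jr}$, and the primes replace
$r$ by $s$. The points $\alpha$ and $\alpha'$ are interior. So $\alpha$ is not
equivalent to $\beta$. Equality of the monomials would thus require both
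$\alpha\sim\alpha'$ and $\beta\sim\beta'$.

If $i=1$, then $v,\beta,\beta'$ are $\br{q^{n-1}p}$, $\br{q^{n-1}r}$ and
$\br{q^{n-1}s}$. A deck transformation relating two of them would fix $q$,
because $n-1\ne1$. So they are pairwise inequivalent, which gives both
assertions.

If $i\ge2$, all four points are interior, and none is equivalent to $v$.
Suppose that $\alpha\sim\alpha'$ and $\beta\sim\beta'$. Both equivalences are
given by the unique deck transformation that takes $pqr$ to $pqs$. In
barycentric coordinates, $\alpha-\beta$ and $\alpha'-\beta'$ both equal $p-q$.
So this transformation fixes $p$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:seed}
The torus system $x_T$ is a chart. Its exchange polynomial at $v$ is $G_v$
divided by the greatest common divisor of its two monomials.
\end{proposition}

\begin{proof}
Lift $T$ to $\tS$, and let $\tilde v,\sigma\tilde v$ be the lifts of $v$. They
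are not adjacent in the quiver, by Lemma~\ref{lem:binomial}. So the mutations
at these two vertices commute. The involution $\sigma$ exchanges their
exchange binomials, and hence permutes freely the extended cluster obtained by
mutating at both.

By Theorem~\ref{thm:oriented}(2), this cluster defines an open torus in the
complex variety $X_{\tS}$. By \eqref{eq:fixed}, its intersection with $X_S$ is
the subtorus on which paired coordinates agree. Thus replacing $x_v$ by
$G_v/x_v$ gives a torus system in $\cR_S$. It is a proper neighbor of $x_T$ by
Lemma~\ref{lem:binomial}. Now apply Lemmas~\ref{lem:recognize}
and~\ref{lem:neighbor}.
\end{proof}

We denote this LP seed by $\Sigma_T$.

\subsection{Flips and generators}

\begin{lemma}\label{lem:local}
Let $P$ be a triangle of $T$, or a quadrilateral obtained by joining two
different triangles of $T$ along an arc. Replace the brackets interior to $P$
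by any cluster of $\CC[X_P]$. The result is a torus system, and its torus is
that of a chart mutation equivalent to $\Sigma_T$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:glue} and Theorem~\ref{thm:oriented}(2) show that the resulting
functions are coordinates on an open torus. After multiplying the new
variables by monomials in the brackets of the sides of $P$, if necessary, they
lie in $\cR_S$. We understand the torus system with this normalization, which
does not change the torus. A cluster mutation in $P$ replaces the system by a
neighbor. The second assertion follows from Lemma~\ref{lem:neighbor} by
induction on the number of mutations.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Propositions~\ref{prop:seed} and~\ref{prop:LP} give the seed, the open tori
and the equality $\cR_S=\cU(\Sigma_T)$.

Let $T'$ be a flip of $T$. By Theorem~\ref{thm:oriented}(1) and
Lemma~\ref{lem:local}, the torus of $x_{T'}$ is the torus of a chart mutation
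equivalent to $\Sigma_T$. A chart is determined by its torus, up to order and
units, since its entries are the primes that vanish on the complement. So this
chart is $\Sigma_{T'}$. Any two triangulations are connected by flips
\cite{Hat,DP}, and mutation equivalence follows.

Suppose now that there are at least two marked points. Direct each boundary
component, and give each boundary interval the adapted basis of its ordered
pair of flags. A path between two boundary intervals then has a transition
matrix. Up to signs of rows and columns, these matrices have determinant one
and multiply under concatenation. In the model of
Proposition~\ref{prop:model}, the $g_j$ are such matrices up to signs, and the
flags are wedge products of their columns. So $\cR_S$ is generated by the
entries of the transition matrices along any set of paths that generates the
fundamental groupoid based at the boundary intervals.

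There is such a set consisting of simple paths between different intervals.
To find it, cut $S$ along arcs into one polygon. Take all chords between
boundary intervals, and fix two different intervals $e,e'$. For each pair of
glued sides, one of the two ways to join them to $e$ and $e'$ uses disjoint
chords. These two chords form a simple path in $S$, which we add to the set.

A simple path between different intervals thickens to an ideal quadrilateral,
or to a triangle if one side collapses. Extend this polygon to a
triangulation. By Theorem~\ref{thm:oriented}(3) and Lemma~\ref{lem:local},
each nonzero entry of the transition matrix is invertible on the torus of some
chart $z$ in the mutation class. The entry lies in $\cR_S$, so it is a unit of
$\KK$ times a monomial in $z$ with nonnegative exponents. Hence
$\cR_S=\cA(\Sigma_T)$.
\end{proof}

\begin{example}\label{ex:mobius}
Let $n=3$, and let $S$ be the M\"obius band with one marked point. The lifted
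triangles are $p_jp_{j+1}p_{j+2}$ for $j\in\ZZ$. Put
\[ a=\br{p_0^2p_1},\quad b=\br{p_0p_1^2},\quad c=\br{p_0p_1p_2},\quad
f=\br{p_0^2p_2},\quad h=\br{p_0p_2^2}. \]
Here $f$ and $h$ are the boundary brackets. We find $G_a=c(f+b)$ and
$G_b=c(h+a)$, so
\[ F_a=f+b,\qquad F_b=h+a,\qquad F_c=a^2h+b^2f. \]
This is not the seed of a cluster algebra, because $F_c$ involves $a$ while
$F_a$ does not involve $c$. Mutation at $a$ replaces $F_c$ by
$h(f+b)^2+fb^2a'^2$. Let $g$ be the holonomy of the one-sided core curve. By
the Cayley--Hamilton identity, $(f+b)/a$ and $(h+a)/b$ are $\tr g$ and
$\tr g^{-1}$, up to sign. As in \cite{DP}, the one-sided curve gives cluster
variables.
\end{example}

\section{Theta functions and a basis in characteristic two}
\label{sec:theta}

\subsection{The theta basis of the cover}

Fix a triangulation of $S$ and lift it to $\tS$. Let $B=(b_{kj})$ be the
extended exchange matrix, with rows indexed by the mutable vertices. Let $M$
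be the lattice of exponents of the extended cluster $x$, and let $p_k\in M$ be
the $k$th row of $B$.

The rows $p_k$ are linearly independent. Indeed, the $x^{p_k}$ are the
pullbacks of the coordinates of \cite{FG} on framed $\mathrm{PGL}_n$-local
systems, and the map to that space is dominant when there are no punctures.
The seed also has a reddening sequence, since its Donaldson--Thomas
transformation is a cluster transformation \cite{GS}.

Under these two conditions, \cite[Theorem~0.3 and Proposition~0.14]{GHKK} give
a basis $\Theta=\Theta(B)=\{\vartheta_m:m\in M\}$ of the upper cluster algebra
$\CC[X_{\tS}]$. It does not depend on the seed and contains the cluster
monomials. Its elements have Laurent expansions with nonnegative integer
coefficients, of the form
\[ \vartheta_m=x^m\Bigl(1+\sum_{d\ne0}c_d\,x^{\sum_k d_kp_k}\Bigr),
\qquad d_k\ge0. \]
The fibers of $X_{\tS}$ over $\ZZ$ are integral and meet the torus of $x$.
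Hence $\ZZ[X_{\tS}]=\CC[X_{\tS}]\cap\ZZ[x^{\pm1}]$. By the triangular form
above, $\Theta$ is a $\ZZ$-basis of this ring.

\begin{lemma}\label{lem:opposite}
We have $\Theta(-B)=\Theta(B)$ as sets of Laurent polynomials in $x$.
Consequently $\sigma$ permutes $\Theta$.
\end{lemma}

\begin{proof}
The scattering diagram of $B$ has incoming walls $(\{m_k=0\},1+x^{p_k})$. It
depends only on $M$, the vectors $p_k$ and the linear forms $m\mapsto m_k$ for
mutable $k$. The set $\Theta(B)$ is computed from broken lines ending in the
chamber $C^+=\{m:m_k\ge0\text{ for all mutable }k\}$. Let $\Theta^-$ be the
corresponding set for the chamber $-C^+$. The map $-1$ on $M$ carries the
diagram of $B$ to that of $-B$. It therefore carries $\Theta^-$ to
$\Theta(-B)$.

Let $B'$, with lattice $M'$, be the last seed of a reddening sequence. Its
$c$-vectors are $c_{\pi(k)}=-e_k$ for a permutation $\pi$, and its chamber is
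$-C^+$ \cite[Lemma~5.12]{GHKK}. By mutation invariance
\cite[Theorem~1.24 and Proposition~3.6]{GHKK}, the tropical mutation map
restricts on $-C^+$ to a lattice isomorphism $\phi:M\to M'$ that carries
$\Theta^-$ to $\Theta(B')$. The inverse of $\phi$ is the matrix of extended
$g$-vectors. The standard identities between $g$- and $c$-vectors read
\[ \phi(m)_j=\sum_k(c_j)_km_k,\qquad \phi^{-1}(p_j')=\sum_k(c_j)_kp_k \]
for mutable $j$.

Thus $-\phi$ sends $p_k$ to $p'_{\pi(k)}$, and it matches the $k$th linear
form with the $\pi(k)$th. So $-\phi$ is an isomorphism of scattering data and
carries $\Theta(B)$ to $\Theta(B')$. By the previous two paragraphs, it also
carries $\Theta(-B)$ to $\Theta(B')$. This proves the first assertion.

Finally, $\sigma$ permutes the variables $x$ and satisfies
$b_{\sigma k,\sigma j}=-b_{kj}$. Hence it maps $\Theta(B)$ to $\Theta(-B)$.
\end{proof}

\subsection{Invariants modulo traces}

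Put $A=\FF_2[X_{\tS}]$ and $\overline R=\FF_2[X_S]$. The traces $(1+\sigma)A$
form an ideal of $A^\sigma$, and they restrict to zero on $X_S$.

\begin{proposition}\label{prop:tate}
Restriction induces a ring isomorphism
\[ A^\sigma/(1+\sigma)A\ \xrightarrow{\ \sim\ }\ \{r^2:r\in\overline R\}. \]
\end{proposition}

\begin{proof}
We first determine the image. Every $r\in\overline R$ lifts to some $a\in A$,
by \eqref{eq:fixed}, and $a\,\sigma(a)$ restricts to $r^2$. Conversely, let
$a=\sum c_mx^m$ be invariant. The terms with $m\ne\sigma m$ cancel in pairs on
$X_S$. The other exponents have the form $m'+\sigma m'$, because $\sigma$
permutes the variables freely. So $a|_{X_S}$ is the square of a Laurent
polynomial. This Laurent polynomial lies in $\overline R$, which is normal.

To prove injectivity, extend scalars to an algebraic closure $k$ of $\FF_2$.
The kernel is a finite module over the noetherian ring $A^\sigma$, so it is
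enough to show that its completion at every closed point vanishes. Completion
is flat and therefore commutes with taking invariants and traces. At the image
of a point that is not fixed, some trace is nonzero, and the completion of
$A^\sigma/(1+\sigma)A$ is zero.

Consider a fixed point, with maximal ideal $\mathfrak m\subset A$. Let $d$ be
the dimension of $X_S$ over $k$. Counting brackets shows that $X_{\tS}$ has
dimension $2d$. By \eqref{eq:fixed}, the ideal of $X_S$ is generated by
$(1+\sigma)\mathfrak m$. Both schemes are smooth, so $1+\sigma$ has rank $d$
on $\mathfrak m/\mathfrak m^2$. Its square is zero. Hence there are
$u_1,\dots,u_d\in\mathfrak m$ such that the $u_i$ and $\sigma u_i$ together
form a regular system of parameters.

The completed local ring is $k[[u_i,\sigma u_i]]$, and $\sigma$ permutes its
monomials. Its invariants modulo traces are therefore
$k[[u_1\sigma u_1,\dots,u_d\sigma u_d]]$. Restriction to the fixed locus maps
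this ring to $k[[u_1,\dots,u_d]]$ by $u_i\sigma u_i\mapsto u_i^2$, and this
map is injective.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The first sentence is Lemma~\ref{lem:opposite}. Restriction
$\ZZ[X_{\tS}]\to\ZZ[X_S]$ is surjective by \eqref{eq:fixed}. On Laurent
expansions in a lifted triangulation it only identifies variables, so it
preserves positivity. This proves (1).

Since $\sigma$ permutes the basis $\Theta$ of $A$, the classes of the fixed
elements form a basis of $A^\sigma/(1+\sigma)A$. Squaring is an $\FF_2$-linear
bijection from $\overline R$ to its subring of squares.
Proposition~\ref{prop:tate} now shows that the $b_\vartheta$ exist, are unique
and form a basis.

If $y$ is a cluster monomial of a lifted triangulation, then
$\vartheta=y\,\sigma(y)$ lies in $\Theta^\sigma$ and $b_\vartheta=y|_{X_S}$. A
mapping class of $S$ has an orientation-preserving lift to $\tS$. This lift
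commutes with $\sigma$ and takes the seed of a triangulation to a mutation
equivalent seed. So it permutes $\Theta^\sigma$, and the mapping class
permutes the $b_\vartheta$.
\end{proof}

The isomorphism in Proposition~\ref{prop:tate} is multiplicative. The
structure constants of the $b_\vartheta$ are therefore those of the
corresponding theta functions, reduced modulo two.

\section{Highest-weight vectors of matrix tuples}
\label{sec:matrices}

Let $S$ have $m$ crosscaps, one boundary component and one marked point. Its
fundamental group has free generators $\gamma_j$ for which the boundary loop
is $\gamma_1^2\cdots\gamma_m^2$. In Proposition~\ref{prop:model}, move the
flag at the marked point to the standard flag. This gives
\[ \cR_S=\CC\bigl[\{(g_1,\dots,g_m):\det g_j=\epsilon_j\}\bigr]^U
[h_1^{-1},\dots,h_{n-1}^{-1}], \]
and the boundary brackets are the $h_i$, up to sign.

Write $\cC=\cC_{n,m}$. The irreducible factors of a $U$-invariant polynomial
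are invariant. So $\cC$ is factorial, and its primes remain prime in
$\CC[\Mat_n^m]$. Let $\mathcal F$ be the set of all $\Delta_j$ and $h_i$, and
put $\cC^\circ=\cC[\mathcal F^{-1}]$.

\subsection{The localized ring}

\begin{lemma}\label{lem:matrixchart}
Every triangulation of $S$ gives a chart of $\cC^\circ$ over
$\CC[\mathcal F^{\pm1}]$ that consists of homogeneous elements. The elements
of $\mathcal F$ are pairwise nonassociate primes of $\cC$.
\end{lemma}

\begin{proof}
The substitution $X_j=t_jg_j$ identifies $\cC^\circ$ with the invariants of a
free action of $(\ZZ/n)^m$ on $\cR_S[t_1^{\pm1},\dots,t_m^{\pm1}]$. So
$\cC^\circ$ is smooth, and this extension is \'etale. Each bracket $x_v$ is
the restriction of a multihomogeneous element $z_v=t^{d_v}x_v$ of
$\cC^\circ$. Taking invariants of the Laurent ring gives
\[ \cC^\circ[z^{-1}]=\CC[\mathcal F^{\pm1}][z^{\pm1}]. \]
Primality of the $z_v$, and the absence of zeros and poles of $\Omega_z$,
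descend along the extension. So $z$ is a chart. In particular, the units of
$\cC^\circ$ are the scalar multiples of monomials in $\mathcal F$.

For each $f\in\mathcal F$ there is a point where $f$ is the only element of
$\mathcal F$ that vanishes. To find one, set all matrices but one equal to the
identity, and let $Y$ be the square of the remaining matrix. The determinant
and the corner minors of $Y$ are different irreducible polynomials. A general
zero $Y$ of any one of them has distinct eigenvalues, and so has a square
root. The count of units in the proof of Lemma~\ref{lem:recognize} now shows
that the elements of $\mathcal F$ are nonassociate primes.
\end{proof}

\subsection{Removing the localization}

Consider any chart $z$ in the mutation class given by
Lemma~\ref{lem:matrixchart}. Multiply each $z_i$ by a monomial in $\mathcal F$
so that it becomes a prime of $\cC$.

\begin{lemma}\label{lem:frozen}
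For $f\in\mathcal F$, the order of vanishing along $\{f=0\}\subset\Mat_n^m$
restricts to the $f$-adic valuation of $\CC[\mathcal F][z^{\pm1}]$.
\end{lemma}

\begin{proof}
Contract the standard volume form of $\Mat_n^m$ with the vector fields of a
basis of $\operatorname{Lie}U$, and call the result $\omega_0$. The locus where
$\mathcal F$ is invertible is isomorphic to $U\times\Spec\cC^\circ$, because
$U$ acts simply transitively on the flags opposite to the standard one. There
$\omega_0$ descends to a volume form without zeros. Hence
\[ \Omega_z=c\,\omega_0\prod_{f\in\mathcal F}f^{-e_f} \]
for some $c\in\CC^\times$ and some integers $e_f$.

Each divisor $\{f=0\}$ contains a tuple of diagonal matrices with distinct
eigenvalues. The stabilizer of such a tuple in $U$ is trivial, so $\omega_0$
does not vanish along the divisor. A wedge product of logarithmic
differentials has at most simple poles. Therefore $e_f\le1$.

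Up to sign, $\Omega_z$ is the volume form of the initial chart, so it is
invariant under scaling the matrices. The form $\omega_0$ has degree
\[ mn^2=mn+\sum_{i=1}^{n-1}2mi=\sum_{f\in\mathcal F}\deg f. \]
This forces $e_f=1$ for every $f$. So $\Omega_z$ has a nonzero residue along
$\{f=0\}$. The residue is the wedge product of the logarithmic differentials
of the other coordinates. These coordinates are thus algebraically independent
on $\{f=0\}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Normalize the exchange polynomials of each chart so that they lie in
$\CC[\mathcal F][z]$ and are divisible by no element of $\mathcal F$. Each
chart then becomes an LP seed over $\CC[\mathcal F]$. Mutation over this ring
agrees with mutation over $\CC[\mathcal F^{\pm1}]$, up to monomials in
$\mathcal F$.

It also preserves our normalizations. Indeed, $\widehat F_i/z_i$ has order
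zero along each $\{f=0\}$ by Lemma~\ref{lem:frozen}, and the exchange
polynomials of a mutated LP seed are irreducible \cite[Section~2]{LP}.

By Proposition~\ref{prop:LP} and Lemma~\ref{lem:frozen}, the intersection of
the rings $\CC[\mathcal F][z^{\pm1}]$ over all these seeds consists of the
elements of $\cC^\circ$ that have no pole along any $\{f=0\}$. These elements
form the ring $\cC_{n,m}$.
\end{proof}

\end{document}
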